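\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Global Spectra of Quantum Harmonic Oscillators with Nonlinear Effective Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze, without any expansion in the amplitude, the harmonic oscillator whose inverse effective mass is $1+b|\psi|^2$. For $b>0$ we classify all eigen-functions: there is exactly one with $n$ nodes for each energy $E>n+\frac12$, and there are no others. The conserved probability factor obeys $dQ/dE>Q/(2E)$ along every branch, and the $Q$-$E$ curves never cross. Monotonicity was previously known only to first order and for even $n$. For $b<0$ we prove uniqueness and monotonicity for all $n$ up to $90\%$ of the critical density $1/|b|$, and uniqueness of the ground state without restriction. The smooth families continue to peakons with corners at the classical turning points, while $Q$ stays bounded. Near its peakon, the ground state loses both monotonicity and stability.
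\end{abstract}

\maketitle

\section{Introduction}

The harmonic oscillator, with its eigen-energies $E_n=n+\frac12$, is a natural first test for any modification of the Schr\"odinger equation. One such modification gives the particle an effective mass. This mass may depend on position, as in semiconductors~\cite{Roos}, or on the wave itself, as in optical media with intensity-dependent dispersion (IDD)~\cite{Lin}. Chang, Lin and Lee~\cite{CLL} proposed an oscillator with a density-dependent effective mass (DDEM), which in oscillator units reads
\be
i\Psi_t=-\tfrac12(1+b|\Psi|^2)\Psi_{xx}+\tfrac12x^2\Psi ,\qquad b\ne0 . \label{model}
\ee
It conserves the probability factor
\be
Q=\frac1b\int_{-\infty}^{\infty}\ln(1+b|\Psi|^2)\,dx .
\ee
By perturbation theory, they found that each level $E_n$ opens into a continuous family. Their monotonicity result states that, for even $n$, the first-order energy shift has the sign of $b$. They also indicated how upper and lower solutions yield a nodeless state. The rest of their picture is numerical. It includes singular energies and peakon-like profiles for $b<0$, whose analysis they left open.

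The later rigorous work on IDD known to us has no trap. It covers singular solitary waves~\cite{RKP,PRK}, smooth solitary waves~\cite{KPR} and periodic waves~\cite{NPW}. In those problems the stationary equation has a first integral, which the trap destroys. In Refs.~\cite{KPR,NPW} the slope of $Q$ is evaluated numerically.

The closest general result is due to Tanaka~\cite{Tanaka}. It concerns the Dirichlet problem for $u''+a(x)f(u)=0$ on a bounded interval with $a>0$. The number of nodes determines the solution, up to sign, if $f/u$ decreases and $a^{-1/2}$ is convex, or if $f/u$ increases and $a^{-1/2}$ is concave. For Eq.~(\ref{model}), however, the weight $a$ changes sign, and for $b<0$ the convexity is of the wrong type. The uniqueness theorem of Brown and Hess~\cite{BH} allows a sign-changing weight, but it concerns positive solutions and needs a concave $f$, which we do not have. Recent uniqueness theorems for nodal states~\cite{Tang,YZ,CW} treat radial scalar field equations in dimension two or more, and do not include Eq.~(\ref{model}).

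In this work we obtain the complete spectrum for $b>0$, with monotonicity at every amplitude and for every $n$. For $b<0$ we give an explicit range in which uniqueness and monotonicity hold, follow the smooth states to their singular limits, and show that monotonicity eventually fails. The main new tools are two exact formulas for $dQ/dE$, Eqs.~(\ref{squares}) and (\ref{slope}).

Section II states the results and sets up a shooting method. Sections III and IV treat $b>0$ and $b<0$, and stability is discussed just before the Conclusion. The two formulas for $dQ/dE$ are proved in the Appendix.

\section{Quantum Harmonic Oscillator with DDEM}

A stationary state $\Psi=\psi(x)e^{-iEt}$ satisfies
\be
(1+b|\psi|^2)\psi''+(2E-x^2)\psi=0 . \label{stat}
\ee
An \emph{eigen-function} is a nonzero, square integrable $C^2$ solution, counted up to a constant phase. Its \emph{peak density} is $\rho=|b|\max|\psi|^2$. We call it spectrally stable if the linearization of Eq.~(\ref{model}) about it has no eigenvalue with positive real part.

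\medskip\noindent\textbf{Theorem 1.} Let $b>0$ and $n\ge0$.
\begin{enumerate}
\item[(i)] An eigen-function with $n$ nodes exists if and only if $E>E_n$. It is unique, has parity $(-1)^n$, and is analytic in $E$.
\item[(ii)] Its probability factor $Q_n(E)$ tends to $0$ as $E\to E_n$, and
\be
\frac{dQ_n}{dE}>\frac{Q_n}{2E}\quad(E>E_n),\qquad Q_{n+1}(E)<Q_n(E)\quad(E>E_{n+1}). \label{main}
\ee
Hence each value $Q>0$ is taken by exactly one eigen-function with $n$ nodes, and the corresponding energies increase strictly with $n$.
\item[(iii)] The ground state is spectrally stable for all $E>\frac12$.
\end{enumerate}

\noindent\textbf{Theorem 2.} Let $b<0$ and $n\ge0$. Every eigen-function with $n$ nodes has $0<E<E_n$, $\rho<1$ and $|b|Q\le C_n$, where $C_n$ depends only on $n$.
\begin{enumerate}
\item[(i)] A nodeless eigen-function exists if and only if $0<E<\frac12$. It is unique, even, and analytic in $E$.
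\item[(ii)] For each $E$, at most one eigen-function with $n$ nodes has $\rho\le\frac9{10}$. It has parity $(-1)^n$ and lies on an analytic branch, and $dQ/dE<0$ there.
\item[(iii)] A connected family of eigen-functions with $n$ nodes and parity $(-1)^n$ starts from the linear limit at $E_n$ and attains every $\rho\in(0,1)$. Any sequence with this node number and parity, and with $\rho\to1$, has a subsequence along which $E\to E^s$, $Q$ converges, and $\psi$ converges uniformly to a peakon. The peakon solves Eq.~(\ref{stat}) away from $x=\pm\sqrt{2E^s}$. At these points $|b||\psi|^2=1$, and the one-sided slopes are finite, nonzero and opposite. Here $E^s=0$ if $n=0$, and $E^s>0$ if $n\ge1$.
\item[(iv)] The ground state is spectrally stable when $\rho\le\frac9{10}$. For all sufficiently small $E>0$ it has $dQ/dE>0$, and its linearization has a positive eigenvalue.
\end{enumerate}

We put $u=\sqrt{|b|}\,\psi$, $\epsilon=\operatorname{sgn}b$, $\lambda=2E$, $a=\lambda-x^2$ and $D=1+\epsilon|u|^2$. By Eq.~(\ref{stat}), $D$ can vanish only where $a=0$. Elsewhere,
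\[
(|u|^2)''=2|u'|^2-2a|u|^2/D .
\]
On a half-line where $a<0$, square integrability forces $D>0$. There $|u|^2$ is convex, decays to zero, and has nonzero slope up to the finite end. This excludes $\lambda\le0$, so we write $\lambda=\ell^2$ with $\ell>0$. If $D(-\ell)=0$, then $D<0$ on $(-\ell,\ell)$. So $|u|^2$ is convex and increasing there, which contradicts its negative slope at $\ell$. The case $D(\ell)=0$ is symmetric. Hence $D>0$ everywhere.

The real and imaginary parts of $u$ are decaying solutions of $y''+(a/D)y=0$. A nonzero decaying solution cannot vanish in $x<-\ell$, so the two parts are proportional. We may thus take $u$ real, and
\be
u''+af(u)=0,\qquad f=\frac{u}{1+\epsilon u^2},\qquad F=\int_0^uf\,du=\frac\epsilon2\ln(1+\epsilon u^2). \label{ode}
\ee
Primes denote $d/dx$, and $f_u=df/du$. Integrals without limits are over $-\infty<x\le0$. For a state of definite parity, $|b|Q=4\int F$.

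\subsection{Shooting Method for Eigen-Energies and Eigen-Functions}

Let $\beta>0$, with $\beta<1$ if $b<0$. We claim that Eq.~(\ref{ode}) has exactly one solution on $x\le0$ with $u(-\infty)=0$ and $u(-\ell)=\beta$. We call it the \emph{tail solution}.

On $x\le-\ell$ the constants $0$ and $\beta$ are lower and upper solutions, so a solution with $u(-\ell)=\beta$ lies between them. It is convex and increasing, and it decays exponentially by the maximum principle. Two different decaying solutions are ordered near $-\infty$, since $f$ increases near $0$. Their inverse functions therefore satisfy, say, $x_1(v)<x_2(v)$ for small $v$. At height $v$ we have $\frac12u_j'^2=\int_0^v|a(x_j)|f\,dv$. So $u_1'>u_2'$ at equal heights as long as $x_1<x_2$, and $x_2-x_1$ increases with $v$. It cannot vanish at $v=\beta$, which proves uniqueness.

The local energy $H=\frac12u'^2+aF$ satisfies
\be
H'=-2xF,\qquad (H/a)'=xu'^2/a^2 . \label{H}
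\ee
On $(-\ell,0]$ we have $F\le H/a$, and $H/a$ decreases. Hence $u$ extends to $x=0$ with $D>0$. Let $x_*$ be the first zero of $u'$, or $x_*=0$ if there is none. The same argument shows that $M=\max_{x\le0}|u|$ equals $u(x_*)$.

By Eq.~(\ref{H}), $H>0$. Near $-\infty$ this gives $u'\ge c|x|u$, and integrating $H'$ gives $H\le Cu^2$. In turn $u'\le C|x|u$ and $H\ge cu^2$. Thus
\be
u'\asymp|x|u,\qquad H\asymp u^2\qquad(x\to-\infty). \label{tail}
\ee

Let $L=\partial_x^2+af_u$. By the maximum principle, a solution of $Lw=0$ or $Lw=-f$ that tends to $0$ at $-\infty$ decays exponentially, together with $w'$. To any function $w$ we attach
\be
\eta=u'w'+afw,\quad J=\tfrac12u'w-\frac Ffw',\quad \Omega=u'w-uw',\quad Y=a\eta-xu'w .
\ee
With $r=\lambda+2x^2$ and $\nu=Ff_u/f^2-\frac12$, differentiation gives
\begin{align}
\eta'&=-2xfw+u'Lw, & J'&=\nu\eta-\frac FfLw, \label{id1}\\
\Omega'&=wLu-uLw, & (|a|^{-3/2}Y)'&=|a|^{-3/2}u'\Big(aLw-\frac{rw}{a}\Big). \label{id2}
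\end{align}
Here
\be
Lu=-2\epsilon auf^2,\qquad \nu=\frac{(1-\epsilon u^2)\ln(1+\epsilon u^2)}{2\epsilon u^2}-\frac12 . \label{nu}
\ee
The function $\nu$ is familiar from the period of autonomous oscillators~\cite{ChowWang}. For $b>0$ it is negative when $u\neq0$. For $b<0$ it is a power series in $u^2$ with positive coefficients and no constant term. At $u^2=\frac9{10}$ it equals $\frac{19}{18}\ln10-\frac12<2$. Therefore
\be
0<\nu<2\qquad\text{for } b<0,\quad 0<u^2\le\tfrac9{10}. \label{nu2}
\ee

Let $w\not\equiv0$ be a decaying solution of $Lw=0$. It has one sign near $-\infty$, say positive. As long as $w>0$ and $x<x_*$, Eq.~(\ref{id1}) gives $\eta'>0$, so that $(w/u')'=\eta/u'^2>0$. Thus $w$ cannot vanish while $u'>0$. If $u'(x_*)=0$, then $\eta=afw$ at $x_*$, and $w(x_*)>0$ as well. Using also $J'=\nu\eta$, we obtain
\be
w>0,\qquad\eta>0,\qquad bJ<0\qquad\text{on }(-\infty,x_*]. \label{hump}
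\ee
These signs hold across the turning point $-\ell$, at any amplitude.

In the variable $s=-\ell-x\ge0$, Eq.~(\ref{ode}) reads $u_{ss}=s(s+2\ell)f(u)$. Its weak form is analytic on the space $\{u\in H^1:su\in L^2\}$, near any tail solution and near $0$. The linearization with a Dirichlet condition at $s=0$ is a compact perturbation of $\partial_s^2-s^2$. It is injective by Eq.~(\ref{hump}), and trivially so at $u=0$. By the implicit function theorem, $u$ is analytic in $(\beta,\lambda)$, and $u/\beta$ tends to the decaying linear solution as $\beta\to0$. Unless stated otherwise, from now on $w=\partial_\beta u$. It satisfies Eq.~(\ref{hump}), and $\eta=\partial_\beta H$.

\subsection{Monotonicity in the Eigen-Energy}

Following the use of $f(u)$ as a test function in Ref.~\cite{BH}, we define a continuous phase by $\cot\vartheta=u'/f$ and $\vartheta(-\infty)=0$. Then
\be
\vartheta'=f_u\cos^2\vartheta+a\sin^2\vartheta . \label{phase}
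\ee
All zeros of $u$ and $u'$ lie where $a>0$, so $\vartheta$ crosses multiples of $\pi/2$ only upward. Put $\Theta(\beta,\lambda)=\vartheta(0)$ and $\Theta_n=(n+1)\pi/2$. A root of $\Theta=\Theta_n$ gives, by reflection, an eigen-function with $n$ nodes and parity $(-1)^n$. Conversely, up to reflection and sign, the two halves of any eigen-function with $n$ nodes are tail solutions. Their parameters $\beta_\pm$ satisfy
\be
H(0;\beta_-)=H(0;\beta_+),\qquad\Theta(\beta_-,\lambda)+\Theta(\beta_+,\lambda)=2\Theta_n . \label{match}
\ee

Let $R=\cot\vartheta$, and let $R_0$ be the same quantity at $\beta=0$. Then
\[
(R-R_0)'+(R+R_0)(R-R_0)=(1-f_u)R^2 ,
\]
and $1-f_u$ has the sign of $b$ for $u\ne0$. Since $R,R_0\asymp|x|$, integration from $-\infty$ gives $b(R-R_0)>0$ far to the left. The comparison theorem for Eq.~(\ref{phase}) preserves the strict order of the phases. Hence
\be
b\,[\Theta(0,\lambda)-\Theta(\beta,\lambda)]>0\qquad(\beta>0). \label{compare}
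\ee
By Sturm's theory, $\Theta(0,\lambda)$ increases with $\lambda$ and equals $\Theta_n$ at $\lambda=2n+1$. Equations (\ref{match}) and (\ref{compare}) now give
\be
b\,(E-E_n)>0 \label{shift}
\ee
for every eigen-function with $n$ nodes. This already extends the monotonicity of Ref.~\cite{CLL} to all $n$ and all amplitudes.

We also have $\partial_\beta\vartheta=(f_uu'w-fw')/(u'^2+f^2)$, and at a root of $\Theta=\Theta_n$ either $u(0)$ or $u'(0)$ vanishes. Consequently,
\be
\operatorname{sgn}\partial_\beta\Theta=\operatorname{sgn}J(0)=\operatorname{sgn}\Omega(0)\qquad\text{at every root.} \label{sign}
\ee
If this sign is nonzero and the same at all roots in an interval of $\beta$, the interval contains at most one root. That root is analytic in $\lambda$. The derivative $\dot u=du/d\lambda$ along such a branch, at fixed $x$, has the parity of $u$ and satisfies
\be
L\dot u=-f,\qquad |b|\,\frac{dQ}{d\lambda}=4\int f\dot u . \label{udot}
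\ee

\section{Eigen-Energies and Eigen-Functions for $b>0$}

\subsection{The Ground State}

On $x\le-\ell$ we have $u'\le u'(-\ell)$, so Eq.~(\ref{H}) gives $u'(-\ell)^3\ge4\ell\int_0^\beta F\,du$. This tends to infinity with $\beta$. Since $|f|\le\frac12$, the slope changes by at most $\ell^3/2$ on $[-\ell,0]$. Hence $\Theta<\pi/2$ for large $\beta$. It follows that $\Theta=\Theta_n$ has a root whenever $\lambda>2n+1$, for every $n$.

For $n=0$, each root has $x_*=0$, so $J(0)<0$ by Eq.~(\ref{hump}). The even ground state is therefore unique. The next subsection extends this to all $n$ and rules out asymmetric states.

\subsection{The Excited States}

Between the turning points, $Z=a^{-3/2}Y$ is the Wronskian of $w$ with $a^{-1/2}u'$. In this region our argument is a form of the comparison behind Tanaka's theorem~\cite{Tanaka}.

Let $\Delta=a(u'^2+auf)-xuu'$, which is $Y$ evaluated on the function $u$. We claim that $\Delta>0$ on $(-\ell,0]$. This is clear where $uu'\ge0$. An interval on which $uu'<0$ begins at a zero of $uu'$, and $a^{-3/2}\Delta$ increases on it by Eqs.~(\ref{id2}) and (\ref{nu}). The claim follows.

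For any solution of $Lw=0$, we insert the identity $\Delta w=uY+au'\Omega$ into Eq.~(\ref{id2}). With continuous coefficients $\alpha_1,\alpha_2$, this gives
\be
Z'=\alpha_1Z-\frac{ru'^2}{a^{3/2}\Delta}\,\Omega,\qquad
\Omega'=-\frac{2a^{5/2}u^2f^2}{\Delta}\,Z+\alpha_2\Omega . \label{cone}
\ee
Both off-diagonal coefficients are nonpositive. So on $(-\ell,0]$ the conditions $Y>0$, $\Omega<0$ persist as $x$ increases, and the conditions $Y>0$, $\Omega\ge0$ persist as $x$ decreases.

Now take $w=\partial_\beta u$. On $x<-\ell$, Eqs.~(\ref{id2}) and (\ref{hump}) show that $|a|^{-3/2}Y$ increases from $0$. On $[-\ell,x_*]$, Eq.~(\ref{hump}) gives $Y>0$ directly. If $u'(x_*)=0$, then $J(x_*)<0$ means $w'(x_*)>0$, that is, $\Omega(x_*)<0$. With Eq.~(\ref{cone}) we conclude that
\be
Y>0\ \text{ on }(-\infty,0],\qquad\Omega(0)<0\ \text{ whenever }\Theta\ge\pi/2 . \label{signs}
\ee

In particular, $\partial_\beta H(0)=Y(0)/\lambda>0$ for all $\beta$. Equation (\ref{match}) then forces $\beta_-=\beta_+$ and $\Theta=\Theta_n$, so every eigen-function has definite parity. By Eqs.~(\ref{sign}) and (\ref{signs}), the root $\beta_n(\lambda)$ is unique and analytic. Together with Eq.~(\ref{shift}), this proves Theorem 1(i).

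Note that $\Theta>\Theta_n$ exactly when $\beta<\beta_n$. Thus $\beta_{n+1}<\beta_n$. Also, Eq.~(\ref{compare}) at $\lambda=2n+1$ shows that $\beta_n\to0$, and hence $Q_n\to0$, as $E\to E_n$.

We turn to Eq.~(\ref{main}). Let $w_1=\partial_\beta u$, and let $w_2$ solve $Lw_2=0$ with the same value and slope as $u$ at $x=0$. Their Wronskian is $W=w_1'w_2-w_1w_2'=-\Omega_1(0)>0$. In the Appendix we prove that $Y_2\ge0$ and that
\be
\int f\dot u=\frac1{2\lambda}\int\Big(F+\frac{u'^2}r\Big)
+\frac8W\iint_{y<x<0}\frac{Y_1(y)\,Y_2(x)}{r(y)^2\,r(x)^2}\,dy\,dx . \label{slope}
\ee
The right side exceeds $(2\lambda)^{-1}\int F$, which is the first inequality in Eq.~(\ref{main}). So $Q_n/\sqrt E$ increases, and $Q_n\to\infty$ as $E\to\infty$.

For the second inequality, fix $\lambda$ and let $\beta$ run over $[\beta_{n+1},\beta_n]$. Integrating Eq.~(\ref{split}) of the Appendix gives $\int fw>-u'(0)w(0)/(2\lambda)$. Since $2u'w=\Omega+\partial_\beta(uu')$,
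\[
\frac{\partial}{\partial\beta}\Big[\int F+\frac{u(0)u'(0)}{4\lambda}\Big]>-\frac{\Omega(0)}{4\lambda}>0 .
\]
The product $u(0)u'(0)$ vanishes at both ends of the interval. Hence $Q_{n+1}<Q_n$, and Theorem 1(ii) is proved.

\section{Eigen-Energies and Eigen-Functions for $b<0$}

We begin with bounds that are uniform in $\beta\in(0,1)$. The positive constants $c,C$ below depend only on an upper bound for $\lambda$.

Let $U$ be the decaying solution of $U_{ss}=s^2U$ on $s\ge0$ with $U(0)=1$. It has $U_s(0)<0$. Since $f\ge u$ in the tail, the maximum principle gives
\be
u(x-s)\le u(x)U(s),\qquad u'(x)\ge cu(x)\qquad(x\le-\ell,\ s\ge0). \label{U}
\ee
The function $F(U(s))$ decays rapidly and has only a logarithmic singularity at $s=0$. Hence $c\beta^2\le H(-\ell)\le C$.

On $[-\ell,0]$ we have $u'^2\le2H(0)$, $uf=e^{2F}-1$ and $(uu')'=u'^2-auf$. Integration gives $\int_{-\ell}^0ae^{2F}\le C[1+H(0)]$. By H\"older's inequality,
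\[
\int_{-\ell}^0e^{F/2}\le\Big(\int_{-\ell}^0ae^{2F}\Big)^{1/4}\Big(\int_{-\ell}^0a^{-1/3}\Big)^{3/4}\le C[1+H(0)]^{1/4}.
\]
Equation (\ref{H}) now gives $H(0)\le C+C[1+H(0)]^{1/4}$. Therefore
\be
c\beta^2\le H(0)\le C,\qquad|u'|\le C,\qquad\int_{-\ell}^0e^{F/2}\le C . \label{bounds}
\ee
Applied to both halves of an eigen-function, Eqs.~(\ref{shift}), (\ref{U}) and (\ref{bounds}) prove $|b|Q\le C_n$.

We need one more fact about tail solutions:
\be
\text{if }\lambda\to0\text{ and }\Theta\ge\pi/2,\text{ then }\min_{[-\ell,0]}u\to1 . \label{small}
\ee
Suppose that $M$ stayed away from $1$ along a subsequence. Then $\cot\vartheta(-\ell)$ would stay away from $0$ by Eq.~(\ref{U}), and $\vartheta'$ would be bounded on $[-\ell,0]$. This gives $\Theta<\pi/2$ for small $\ell$. So $M\to1$, and Eq.~(\ref{small}) follows from $|u'|\le C$.

\subsection{The Ground State}

A positive eigen-function is strictly concave between the turning points and monotone outside. So it has a single maximum, of height $v_0$. Suppose that it lies at a negative $x$, and let $x_-(v)<x_+(v)$ be the two points where $u=v$. Then
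\[
u'(x_+)^2-u'(x_-)^2=2\int_v^{v_0}(x_-^2-x_+^2)f\,dv .
\]
For $v$ near $v_0$ we have $x_-+x_+<0$. While this holds, the right side is positive, so $x_-+x_+$ decreases as $v$ decreases. The integrand therefore stays positive down to $v=0$, where the left side vanishes. This is a contradiction. By reflection the maximum is at $0$, and the state is even.

For $\lambda<1$ we have $\Theta(0,\lambda)<\pi/2$. If $\Theta\le\pi/2$, then $u\ge\beta$ on $[-\ell,0]$, so $\ell e^{F(\beta)/2}\le C$ by Eq.~(\ref{bounds}). This fails for $\beta$ near $1$, and a root of $\Theta=\pi/2$ exists. At each root $J(0)>0$ by Eq.~(\ref{hump}), so the root is unique and analytic. This proves Theorem 2(i). Along the branch, $\beta\to0$ as $\lambda\to1$ by Eq.~(\ref{compare}). The last bound and Eq.~(\ref{small}) show that $\beta\to1$ exactly when $\lambda\to0$.

For later use, we show that for small $\lambda$ there is an even function $\varphi$ with
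\be
\int f\varphi=0,\qquad-\int\varphi L\varphi<0 . \label{neg}
\ee
Take $\varphi=u+\tau xu'$ with $\tau=\int uf/\int F$. The first condition holds because $\int fxu'=-\int F$. Since $L(xu')=(4x^2-2\lambda)f$,
\be
-\int\varphi L\varphi=-2\int au^2f^2+2\tau\int(2\lambda-4x^2)uf+\tau^2\int(12x^2-2\lambda)F . \label{form}
\ee
By Eqs.~(\ref{bounds}) and (\ref{small}), $\int F\ge c$ and $c\le\lambda F(M)=H(0)\le C$. In particular $1-M\le e^{-c/\lambda}$. On $[-\ell,0]$ the product $af$ increases, so $u'(x)=\int_x^0af\ge u'(-\ell)|x|/\ell$. With Eq.~(\ref{U}), we get $u'\ge cu$ for $x\le-\ell/4$. It follows that $1-u(-\ell/2)\ge c\ell$, and that
\[
\int uf\le C\int_{-\infty}^{-\ell/4}fu'+\frac C\lambda\int_{-\ell/4}^0af\le\frac C\lambda .
\]
Hence $\tau\le C/\lambda$, and the last two terms of Eq.~(\ref{form}) are at most $C/\lambda^2$. Where $a<0$, Eq.~(\ref{U}) gives $|a|f\le C$, so this region adds at most $C/\lambda$ to the first term. Finally, because $u'\le C$,
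\[
\int_{-\ell}^0au^2f^2\ge c\lambda\int_{-\ell/2}^0\frac{u'\,dx}{(1-u)^2}\ge c\lambda\Big(e^{c/\lambda}-\frac C\ell\Big).
\]
This term dominates as $\lambda\to0$, which proves Eq.~(\ref{neg}).

\subsection{The Excited States}

For $b<0$ one off-diagonal coefficient in Eq.~(\ref{cone}) has the opposite sign, and a different argument is needed. Let $w$ be a decaying solution of $Lw=-\sigma f$, with $\sigma=0$ or $1$. Define
\[
X=J/H,\qquad\delta=-2xX-\sigma,\qquad\zeta=\eta-F\delta .
\]
In the Appendix we prove
\be
(X\zeta+\sigma FX)'-\sigma fw=2FX^2+\frac{\nu\zeta^2+(2-\nu)F^2\delta^2}{H}. \label{squares}
\ee
By Eq.~(\ref{tail}), $X\zeta+\sigma FX$ is bounded near $-\infty$ by a power of $|x|$ times $(u+|w|+|w'|)^2$, so it tends to $0$. By Eq.~(\ref{nu2}), the right side is nonnegative if $M^2\le\frac9{10}$. At fixed $\lambda$ this condition defines an interval of $\beta$, because $w(x_*)>0$ in Eq.~(\ref{hump}) makes $M$ increase with $\beta$.

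Let $\beta$ lie in that interval, and take $\sigma=0$ and $w=\partial_\beta u$. Near $-\infty$ we have $X>0$ by Eq.~(\ref{hump}). Then Eq.~(\ref{squares}) gives $X\zeta>0$ on all of $x\le0$, so both factors stay positive. At $x=0$ we have $\delta=0$. Hence $\partial_\beta H(0)=\eta(0)>0$ and $J(0)>0$. By Eq.~(\ref{match}), the first inequality forces definite parity. By Eq.~(\ref{sign}), the second gives uniqueness and an analytic branch.

Next take $\sigma=1$ and $w=\dot u$. Parity gives $J(0)=0$, so integration of Eq.~(\ref{squares}) yields $\int f\dot u<0$. The inequality is strict because $X$ and $\delta$ cannot vanish together. This proves Theorem 2(ii), for all $n\ge0$.

For $n=0$, the family in Theorem 2(iii) was found above. Let $n\ge1$. By Eq.~(\ref{small}) there is $\lambda_0>0$ such that $\Theta<\pi\le\Theta_n$ for all $\lambda\le\lambda_0$ and all $\beta$. By Eq.~(\ref{compare}), $\Theta>\Theta_n$ at $\lambda=2n+2$. We use the continuation principle~\cite{LS} in its simplest form: if a continuous function has opposite signs on two opposite sides of a rectangle, a connected set of its zeros joins the other two sides. We apply it on $[0,\bar\beta]\times[\lambda_0,2n+2]$ for each $\bar\beta<1$. All these sets contain $(0,2n+1)$, the only root with $\beta=0$. Their union is the required family.

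Now take a sequence with definite parity and $\rho\to1$. Then $\beta\to1$. Otherwise, by Eq.~(\ref{small}), a subsequence would converge to a tail solution with $\beta<1$ and $\lambda>0$, and such a solution has $M<1$. By Eqs.~(\ref{U}) and (\ref{bounds}), a subsequence satisfies $\ell\to\ell_s$ and $u\to u_s$ uniformly, with $u_s(-\ell_s)=1$. We have $\ell_s=0$ for $n=0$, and $\ell_s^2\ge\lambda_0$ for $n\ge1$.

At all other points of $x\le0$ we have $|u_s|<1$, by Eq.~(\ref{U}) on the left and by $aF\le H\le C$ on the right. There the convergence is in $C^2$, and $u_s$ solves Eq.~(\ref{ode}). The functions $F(u)$ are uniformly integrable by Eqs.~(\ref{U}) and (\ref{bounds}). So $Q$ converges, and $H$ converges to a continuous function $H_s>0$.

The limit $u_s$ is Lipschitz, convex to the left of $-\ell_s$, and, for $n\ge1$, concave just to the right. Its one-sided slopes therefore exist, and so do the one-sided limits of $aF(u_s)=H_s-\frac12u_s'^2$. These limits are zero, because $F(u_s)$ is integrable while $1/|a|$ is not. Thus
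\be
u_s'(-\ell_s\mp0)=\pm\sqrt{2H_s(-\ell_s)}\neq0 ,
\ee
where for $n=0$ the right slope follows from parity. This proves Theorem 2(iii). In Ref.~\cite{CLL} the singular energies were attributed to a divergence of $Q$. Along smooth states no such divergence occurs.

\subsection{Stability of the Ground State}

Let $u$ be a ground state, for either sign of $b$. Inner products here are over the whole line. We insert $\sqrt{|b|}\,\Psi=(u+p+iq)e^{-iEt}$ into Eq.~(\ref{model}) and linearize. Modes proportional to $e^{\kappa t}$ satisfy
\be
2\kappa p=DL_-q,\qquad2\kappa q=-DL_+p,\qquad L_+=-L,\quad L_-=-\partial_x^2-a/D . \label{lin}
\ee
The operator $L_-$ is nonnegative, with kernel spanned by $u$. We follow the argument of Vakhitov and Kolokolov~\cite{VK}. Since $w=\partial_\beta u$ is positive on $x\le0$, any real $g$ in the form domain satisfies
\[
\int(g'^2-af_ug^2)=\int w^2\big[(g/w)'\big]^2+\frac{w'(0)}{w(0)}\,g(0)^2 ,
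\]
and likewise on $x\ge0$. By Eq.~(\ref{hump}), $w'(0)$ has the sign of $b$. So $L_+>0$ when $b>0$.

When $b<0$, $L_+$ is positive on functions vanishing at $0$, so it is nonpositive on no two-dimensional subspace. Since $L_+\dot u=f$, the function $\dot u$ is $L_+$-orthogonal to $f^\perp$, and $\langle L_+\dot u,\dot u\rangle$ has the sign of $dQ/dE$. Therefore $dQ/dE<0$ implies $L_+>0$ on $f^\perp$, whereas Eq.~(\ref{neg}) implies $dQ/dE>0$.

A mode with $\kappa\ne0$ has $p\ne0$ and $p\perp u/D=f$. Equation (\ref{lin}) also gives
\[
\operatorname{Re}\kappa\,\big(\langle L_+p,p\rangle+\langle L_-q,q\rangle\big)=0 .
\]
So $\operatorname{Re}\kappa=0$ whenever $L_+>0$ on $f^\perp$. This proves Theorem 1(iii) and the first part of Theorem 2(iv).

For instability, put $A_\pm=D^{1/2}L_\pm D^{1/2}$. These operators have compact resolvent and bounded difference. On $(\ker A_-)^\perp$ we have $\|g\|^4\le\langle A_-g,g\rangle\langle A_-^{-1}g,g\rangle$. Hence the quotient $\langle A_+g,g\rangle/\langle A_-^{-1}g,g\rangle$ is bounded below there and attains its minimum. For small $E$, the trial function $D^{-1/2}\varphi$ and Eq.~(\ref{neg}) show that the minimum is negative. We write it as $-4\kappa^2$ with $\kappa>0$. For a minimizer $g$, the pair $p=D^{1/2}g$, $q=-DL_+p/(2\kappa)$ solves Eq.~(\ref{lin}). This completes Theorem 2.

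The states computed in Ref.~\cite{CLL} were all reported to be stable, and Theorem 2(iv) shows that this does not extend to the whole ground-state branch. A similar loss of stability near a peaked wave was found numerically, without a trap, in Ref.~\cite{NPW}.

\section{Conclusion}

For $b>0$, the oscillator with DDEM keeps the structure of the linear oscillator at every amplitude. At fixed $Q$ there is one state for each number of nodes, with alternating parity and ordered energies, and each energy increases with $Q$. For $b<0$, uniqueness and monotonicity hold up to nine tenths of the critical density. The smooth families continue to peakons with finite $Q$, and the ground state becomes unstable before its peakon is reached.

Several questions remain. For $b<0$ we have not proved uniqueness of excited states with $\rho>\frac9{10}$, nor of their limiting energy $E^s$, and we do not claim that the constant $\frac9{10}$ is optimal. The singular profiles beyond $E^s$, the stability of excited states, and nonlinear stability are not treated here.

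\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\section*{Appendix}

\noindent\emph{Proof of Eq.~(\ref{squares}).} The definitions give $Hw=u'J+(F/f)\eta$. Multiplying by $f/H$, we get
\be
fw=F'X+F\eta/H , \label{fw}
\ee
where $F'=fu'$. Equations (\ref{H}), (\ref{id1}) and (\ref{fw}) then yield
\[
HX'=\nu\eta-F\delta,\qquad\eta'=F'\delta-\frac{2xF\eta}H,\qquad
\zeta'=-\frac{2xF\eta}H+2FX+2xFX' .
\]
Therefore
\[
(X\zeta+\sigma FX)'-\sigma fw=2FX^2+X'(\zeta-F\delta)+\frac{F\delta\,\eta}H .
\]
With $\eta=\zeta+F\delta$, the last two terms equal $[\nu(\zeta^2-F^2\delta^2)+2F^2\delta^2]/H$. This is Eq.~(\ref{squares}).

\medskip\noindent\emph{A splitting of $fw$.} Let $Lw=0$. From $\eta'=-2xfw$ and $(u'w)'=\eta-2afw$ we find
\[
Y'=-3x\eta-u'w,\qquad Y''=-4\eta+2rfw,\qquad Y-xY'=r\eta .
\]
Eliminating $\eta$ gives
\be
fw=\mu Y+B',\qquad\mu=\frac2{r^2},\qquad B=\frac{Y'}{2r}=-\frac{3x\eta+u'w}{2r}. \label{split}
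\ee

\medskip\noindent\emph{Sign and growth of $Y_2$.} Let $b>0$. At $x=0$ we have $Y_2=\Delta>0$ and $\Omega_2=0$. By Eq.~(\ref{cone}), $Y_2>0$ on $(-\ell,0]$. Since $Y_2=\ell u'w_2$ at $-\ell$, we get $w_2(-\ell)\ge0$. Then $(w_2/w_1)'=-W/w_1^2<0$ gives $w_2>0$ on $x<-\ell$.

Near $-\infty$ the function $w_2$ is convex. If $w_2'\ge0$ throughout that region, then $w_2$ is bounded and $W\le w_1'w_2\to0$, which is false. So $w_2'<0$ far to the left. There $\eta_2<0$, and hence $Y_2>0$. By Eq.~(\ref{id2}), $|a|^{-3/2}Y_2$ increases on $x<-\ell$. Thus $Y_2\ge0$ on all of $x\le0$.

Far to the left, $\Omega_2=u'w_2+u|w_2'|$ is positive and increasing, hence bounded. By Eq.~(\ref{tail}), $fw_2$, $Y_2$ and $B_2$ grow at most like a power of $|x|$. The same quantities for $w_1$ decay exponentially. This justifies all the integrations below.

\medskip\noindent\emph{Proof of Eq.~(\ref{slope}).} The functions $\dot u$ and $w_2$ satisfy the same Dirichlet or Neumann condition at $0$. Variation of constants gives
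\[
W\dot u(x)=w_2(x)\int_{-\infty}^xfw_1+w_1(x)\int_x^0fw_2 .
\]
With $K(x)=\int_{-\infty}^x\mu Y_1$ and Eq.~(\ref{split}), we obtain
\[
W\int f\dot u=2\int(\mu Y_2+B_2')(K+B_1).
\]
Since $u(0)u'(0)=0$, we have $B_2(0)=0$. Therefore $\int B_2'K=-\int\mu B_2Y_1$ and $2\int B_1B_2'=\int(B_1B_2'-B_2B_1')$. Substituting $B_j'=fw_j-\mu Y_j$ gives
\be
W\int f\dot u=2\int\mu Y_2K+\int\mu(B_1Y_2-B_2Y_1)+\int f(B_1w_2-B_2w_1). \label{three}
\ee
From $\eta_1w_2-\eta_2w_1=u'W$ it follows that
\[
B_1Y_2-B_2Y_1=\tfrac12u'^2W,\qquad B_1w_2-B_2w_1=-\frac{3x}{2r}u'W .
\]
After division by $W$, the last two integrands in Eq.~(\ref{three}) add up to
\[
\frac{u'^2}{r^2}-\frac{3x}{2r}F'
=\frac1{2\lambda}\Big[F+\frac{u'^2}r+\Big(\frac{xu'^2}r-xF\Big)'\,\Big],
\]
where we used Eq.~(\ref{ode}) and $2a+r=3\lambda$. The total derivative integrates to zero. The first term of Eq.~(\ref{three}), divided by $W$, is the double integral in Eq.~(\ref{slope}). The formula follows.

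\end{document}
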